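\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sF}{{\mathcal F}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BT}{{\mathbb T}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ze}{\zeta}
\newcommand{\la}{\lambda}
\newcommand{\ands}{\quad\mbox{and}\quad}
\newcommand{\col}[2]{\begin{bmatrix}#1\\ #2\end{bmatrix}}
\newcommand{\row}[2]{\begin{bmatrix}#1& #2\end{bmatrix}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[The twofold Ellis-Gohberg inverse problem: a short proof]{A short solution of the discrete twofold Ellis-Gohberg inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The twofold Ellis-Gohberg inverse problem for Wiener class matrix functions on the circle was solved by ter Horst, Kaashoek and van Schagen. Their theorem characterizes solvability by three quadratic identities and the injectivity of two operators, and it gives formulas for the unique solution. A short, self-contained proof of the full theorem is presented. It rests on a single splitting of pairs of functions and on the Fredholm alternative. The Toeplitz-Hankel identities and the inversion theorem on which the earlier proofs depend are not needed.
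\end{abstract}

\subjclass[2020]{Primary: 47A56; Secondary: 47B35, 15A29}

\keywords{Inverse problem, Wiener algebra, Toeplitz operator, Hankel operator, orthogonal matrix functions}

\maketitle

\section{Introduction}\label{sec:intro}

We begin with the function classes in which the problem is posed. A matrix function $\varphi(\ze)=\sum_j \ze^j\varphi_j$ on the unit circle $\BT$ is of Wiener class, $\varphi\in\sW$, if $\|\varphi\|_{\sW}=\sum_j\|\varphi_j\|$ is finite. It lies in $\sW_+$, $\sW_{+,0}$, $\sW_-$ or $\sW_{-,0}$ if, in addition, its coefficients are supported in $j\geq0$, $j>0$, $j\leq 0$ or $j<0$, respectively. Matrix sizes are shown as superscripts only when needed. We put $\varphi^*(\ze)=\varphi(\ze)^*$; this operation interchanges the plus and the minus classes. Matrices are regarded as constant functions.

Fix four functions
\begin{equation}\label{data}
\al\in\sW_+^{p\times p},\quad \be\in\sW_+^{p\times q},\quad
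\ga\in\sW_-^{q\times p},\quad \de\in\sW_-^{q\times q},
\end{equation}
with Fourier coefficients $a_j$, $b_j$, $c_j$, $d_j$. The \emph{twofold Ellis-Gohberg (EG) inverse problem} asks for a function $g\in\sW_+^{p\times q}$, called a \emph{solution}, that satisfies
\begin{align}
\al+g\ga-I_p\in\sW_{-,0} &\ands g^*\al+\ga\in\sW_{+,0}, \label{incl1}\\
\be+g\de\in\sW_{-,0} &\ands g^*\be+\de-I_q\in\sW_{+,0}. \label{incl2}
\end{align}

The scalar problem goes back to Ellis and Gohberg \cite{EG92}; the book \cite{EG03} gives the background. Kaashoek and van Schagen treated the onefold matrix problem, in which only \eqref{incl1} is imposed, in \cite{KvS14}. They also showed \cite[Theorem 1.2]{KvS13} that the twofold problem can be solvable only if
\begin{equation}\label{ids}
\al^*\al-\ga^*\ga=a_0,\quad \de^*\de-\be^*\be=d_0,\quad \al^*\be=\ga^*\de .
\end{equation}
For invertible $a_0$ and $d_0$, the complete answer is the main theorem of ter Horst, Kaashoek and van Schagen \cite[Theorem 4.1]{HKS1}, restated as Theorem \ref{thm:main} below. A solution exists precisely when \eqref{ids} holds and two operators $M_{11}$ and $M_{22}$, built from the data, are one-to-one. The solution is then unique, and it can be computed by inverting either operator. The purpose of this note is to give a simpler proof of that theorem.

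\medskip
\noindent\textbf{The earlier proofs.}
In \cite{HKS1} the two operators are completed to a $2\times2$ operator matrix $M=[M_{ij}]$. Product rules for Toeplitz and Hankel operators lead to a second formula for each entry, to four quadratic relations between the entries, and to an intertwining relation with the shifts \cite[Lemmas 5.1--5.4]{HKS1}. Necessity is deduced from an inversion theorem that goes back to Ellis, Gohberg and Lay \cite{EGL95}. For sufficiency one computes $M^{-1}$ and proves that $M_{11}^{-1}M_{12}$ is a Hankel operator. The only other proof known to us is in \cite{HKS2}. There the same authors obtain the theorem from a more general $*$-algebraic result, which again depends on an inversion theorem for a $2\times 2$ operator matrix.

\medskip
\noindent\textbf{The present proof.}
We work with functions throughout. The identities \eqref{ids} provide an explicit pointwise inverse of the map
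\[
(x,y)\mapsto(\al^*x+\ga^*y,\ \be^*x+\de^*y).
\]
We apply this map, cut the Fourier series of the image in two, and map both pieces back. The main observation concerns the pair $(g,I_q)$, where $g$ solves $M_{11}g=-\be$. Its first piece has the form $(0,y_1)$, and for this reason alone $M_{22}y_1=0$. So the first piece vanishes, and this gives two of the four required inclusions. The other two come from a symmetry of the problem. The same splitting proves uniqueness and the necessity of injectivity. The operators $M_{12}$ and $M_{21}$, the quadratic and intertwining relations, and the inversion theorem all drop out. The only result of operator theory that we quote is the Fredholm alternative.

Two ingredients are taken over from \cite{HKS1}: the matrix form of \eqref{ids} together with its reversal \cite[(5.2), (5.3)]{HKS1}, and the compactness argument in Lemma \ref{lem:fred} \cite[Section 7, Step 2.1]{HKS1}. Both are proved again here, and so is the necessity of \eqref{ids}. Multiplying, projecting and multiplying back is the classical Wiener-Hopf device. The use of a $J$-unitary function to transport Hardy spaces is familiar from the work of Ball and Helton \cite{BH83}.

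\medskip
\noindent\textbf{Contents.}
Five sections follow this introduction. Section \ref{sec:prelim} defines $M_{11}$ and $M_{22}$ and writes them as operators on functions. The theorem is stated in Section \ref{sec:sol}. Section \ref{sec:towards} introduces the splitting, and Section \ref{sec:proof} contains the proof. Section \ref{sec:compl}, which the proof does not use, draws two more consequences from the splitting: the inversion formula, and a rank test for the injectivity of $M_{11}$ and $M_{22}$.

\section{Preliminaries on Toeplitz operators}\label{sec:prelim}

From now on $a_0$ and $d_0$ are invertible. Let $\ell^2_+(\BC^n)$ and $\ell^2_-(\BC^n)$ be the spaces of square summable sequences indexed by $j\geq0$ and by $j\leq0$. For $\rho\in\sW$ the Toeplitz operators between such spaces are $T_{+,\rho}=[\rho_{i-j}]_{i,j\geq0}$ and $T_{-,\rho}=[\rho_{i-j}]_{i,j\leq0}$. Let $S_\pm$ be the shift that moves each entry one step away from the index $0$, and let $\Delta_r$ multiply each entry by the matrix $r$. The operators of \cite[(3.1), (3.4)]{HKS1} are
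\begin{align*}
M_{11}&=T_{+,\al}\Delta_{a_0^{-1}}T_{+,\al}^*-S_+T_{+,\be}\Delta_{d_0^{-1}}T_{+,\be}^*S_+^*
&&\mbox{on }\ell^2_+(\BC^p),\\
M_{22}&=T_{-,\de}\Delta_{d_0^{-1}}T_{-,\de}^*-S_-T_{-,\ga}\Delta_{a_0^{-1}}T_{-,\ga}^*S_-^*
&&\mbox{on }\ell^2_-(\BC^q).
\end{align*}

We identify a sequence $x=(x_j)$ with the function $(\sF x)(\ze)=\sum_j\ze^jx_j$. The classes $\sL_+$, $\sL_{+,0}$, $\sL_-$, $\sL_{-,0}$ are defined like their Wiener counterparts, but with square summable coefficients, and $P_+$, $P_{+,0}$, $P_-$, $P_{-,0}$ are the corresponding truncations of Fourier series. Thus $\ell^2_\pm(\BC^n)$ becomes the space $\sL_\pm^n$ of columns in $\sL_\pm$, and the absolutely summable sequences in it become $\sW_\pm^n$. Operators act on matrix functions column by column. We use the rules
\[
\sW_\pm\sL_\pm\subset\sL_\pm,\qquad
\sW_\pm\sL_{\pm,0}\subset\sL_{\pm,0},\qquad
\sW_{\pm,0}\sL_\pm\subset\sL_{\pm,0}
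\]
without comment. Also, the constant coefficient of a product of functions in $\sW_-$ is the product of their constant coefficients.

The operators $T_{+,\al}$ and $S_+T_{+,\be}$ multiply by $\al$ and by $\ze\be$. Their adjoints therefore send $x$ to $P_+(\al^*x)$ and to $P_+(\ze^{-1}\be^*x)=\ze^{-1}P_{+,0}(\be^*x)$. Likewise $T_{-,\de}$ and $S_-T_{-,\ga}$ multiply by $\de$ and by $\ze^{-1}\ga$, and their adjoints send $y$ to $P_-(\de^*y)$ and to $\ze P_{-,0}(\ga^*y)$. Hence
\begin{align}
M_{11}x&=\al a_0^{-1}P_+(\al^*x)-\be d_0^{-1}P_{+,0}(\be^*x), && x\in\sL_+^p, \label{M11}\\
M_{22}y&=\de d_0^{-1}P_-(\de^*y)-\ga a_0^{-1}P_{-,0}(\ga^*y), && y\in\sL_-^q. \label{M22}
\end{align}

Finally, we record a symmetry. The reflection $\tilde\varphi(\ze)=\varphi(\ze^{-1})$ respects products and adjoints, and it interchanges the plus and the minus classes. So the substitution
\begin{equation}\label{sym}
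(p,q,\al,\be,\ga,\de)\mapsto(q,p,\tilde\de,\tilde\ga,\tilde\be,\tilde\al)
\end{equation}
yields data of the form \eqref{data} again. It interchanges $a_0$ and $d_0$, and it preserves \eqref{ids}. By \eqref{M11} and \eqref{M22} it also interchanges $M_{11}$ and $M_{22}$, up to reflection of the argument and the value.

\section{The solution of the inverse problem}\label{sec:sol}

\begin{thm}[{\cite[Theorem 4.1]{HKS1}}]\label{thm:main}
For data \eqref{data} with $a_0$ and $d_0$ invertible, the twofold EG inverse problem is solvable if and only if
\begin{itemize}
\item[\textup{(D1)}] the data satisfy \eqref{ids}, and
\item[\textup{(D2)}] both $M_{11}$ and $M_{22}$ are one-to-one.
\end{itemize}
When these conditions hold, $M_{11}$ and $M_{22}$ are invertible, there is exactly one solution $g$, and
\begin{equation}\label{formulas}
g=-M_{11}^{-1}\be \ands g^*=-M_{22}^{-1}\ga .
\end{equation}
\end{thm}

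In terms of the coefficient sequences $b=(b_j)_{j\geq0}$ and $c=(c_j)_{j\leq0}$, the formulas \eqref{formulas} read $g=-\sF(M_{11}^{-1}b)$ and $g^*=-\sF(M_{22}^{-1}c)$, as in \cite{HKS1}. It is part of the assertion that these functions are of Wiener class.

\section{Towards the proof of the theorem}\label{sec:towards}

Put
\[
Q=\begin{bmatrix}\al&\be\\ \ga&\de\end{bmatrix},\quad
J=\begin{bmatrix}I_p&0\\0&-I_q\end{bmatrix},\quad
\Lambda=\begin{bmatrix}a_0&0\\0&-d_0\end{bmatrix}.
\]
Condition (D1) says that $Q^*JQ=\Lambda$, and we assume it in this section. Then $a_0$ and $d_0$ are selfadjoint, and
\begin{equation}\label{defR}
R:=JQ\Lambda^{-1}=\begin{bmatrix}\al a_0^{-1}&-\be d_0^{-1}\\ -\ga a_0^{-1}&\de d_0^{-1}\end{bmatrix}
\end{equation}
satisfies $Q^*R=I$. The values of $Q$ are square matrices, so $RQ^*=I$ as well. Equivalently, $Q\Lambda^{-1}Q^*=J$. The first block row of this identity is
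\begin{equation}\label{rev}
\al a_0^{-1}\al^*-\be d_0^{-1}\be^*=I_p,\qquad \al a_0^{-1}\ga^*-\be d_0^{-1}\de^*=0 .
\end{equation}

Let $x\in\sL_+^{p\times k}$ and $y\in\sL_-^{q\times k}$. By the \emph{splitting} of $(x,y)$ we mean the two pairs of functions $(x_1,y_1)$ and $(x_2,y_2)$ defined by
\begin{equation}\label{split}
\col uv=Q^*\col xy,\qquad
\col{x_1}{y_1}=R\col{P_+u}{P_{+,0}v},\qquad
\col{x_2}{y_2}=R\col{P_{-,0}u}{P_-v}.
\end{equation}
From here on, subscripts on $x$ and $y$ refer to these pieces.

\begin{lem}\label{lem:split}
Assume \textup{(D1)}. The splitting of $(x,y)$ satisfies
\begin{equation}\label{pieces}
x=x_1+x_2,\quad y=y_1+y_2,\quad x_1,x_2\in\sL_+,\quad y_1,y_2\in\sL_- .
\end{equation}
Moreover,
\begin{equation}\label{x1}
x_1=M_{11}x+\be y\quad\mbox{if $y$ is constant}.
\end{equation}
\end{lem}

\begin{proof}
The two equalities in \eqref{pieces} follow from $RQ^*=I$. The first block row of $R$ is in $\sW_+$ and the second is in $\sW_-$, so $x_1\in\sL_+$ and $y_2\in\sL_-$. Then also $x_2=x-x_1\in\sL_+$ and $y_1=y-y_2\in\sL_-$.

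If $y$ is constant, then $P_+(\ga^*y)=\ga^*y$ and $P_{+,0}(\de^*y)=(\de^*-d_0)y$. By \eqref{M11} and \eqref{rev},
\[
x_1=M_{11}x+\al a_0^{-1}\ga^*y-\be d_0^{-1}(\de^*-d_0)y=M_{11}x+\be y. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:fred}
Assume \textup{(D1)} and \textup{(D2)}. Then $M_{11}$ is invertible on $\sL_+^p$ and on $\sW_+^p$, and $M_{22}$ is invertible on $\sL_-^q$ and on $\sW_-^q$.
\end{lem}

\begin{proof}
By \eqref{M11} and \eqref{rev},
\[
(I-M_{11})x=\al a_0^{-1}P_{-,0}(\al^*x)-\be d_0^{-1}P_-(\be^*x).
\]
For $\rho\in\sW$ consider the maps $x\mapsto P_-(\rho x)$ and $x\mapsto P_{-,0}(\rho x)$, either on $\sL_+^p$ with the $L^2$-norm or on $\sW_+^p$ with the Wiener norm. They have norm at most $\|\rho\|_\sW$, and they have finite rank if $\rho$ is a trigonometric polynomial. Such polynomials are dense in $\sW$, so the maps are compact. Thus $I-M_{11}$ is compact on both spaces. Since $\sW_+^p\subset\sL_+^p$, the operator $M_{11}$ is one-to-one on both. Now apply the Fredholm alternative: if $K$ is a compact operator on a Banach space and $I-K$ is one-to-one, then $I-K$ has a bounded inverse. The symmetry \eqref{sym} gives the statement about $M_{22}$.
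\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The first part of the proof deals with necessity and uniqueness, and the second with existence and the formulas.

\medskip
\noindent\textsc{Part 1.} Let $g$ be a solution.

\smallskip
\noindent\textsc{Step 1.1.} We prove (D1). The terms containing $g$ cancel on the right side of
\[
Q^*JQ=\col{\al^*}{\be^*}\row{\al+g\ga}{\be+g\de}-\col{\al^*g+\ga^*}{\be^*g+\de^*}\row{\ga}{\de},
\]
so this is an identity. By \eqref{data}--\eqref{incl2}, all four factors on the right are in $\sW_-$. A selfadjoint function in $\sW_-$ is constant, and so $Q^*JQ$ equals its constant coefficient:
\[
Q^*JQ=\col{a_0^*}{b_0^*}\row{I_p}{0}-\col{0}{I_q}\row{c_0}{d_0}
=\begin{bmatrix}a_0^*&0\\ b_0^*-c_0&-d_0\end{bmatrix}.
\]
This matrix is selfadjoint, hence equal to $\Lambda$. Thus (D1) holds, and the splitting is available.

\smallskip
\noindent\textsc{Step 1.2.} We prove (D2). For the splitting of any pair $(x,y)$, formula \eqref{defR} and the inclusions \eqref{incl1}, \eqref{incl2} give
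\begin{align}
y_1-g^*x_1&=(g^*\be+\de)d_0^{-1}P_{+,0}v-(g^*\al+\ga)a_0^{-1}P_+u\in\sL_{+,0}, \label{graph1}\\
x_2-gy_2&=(\al+g\ga)a_0^{-1}P_{-,0}u-(\be+g\de)d_0^{-1}P_-v\in\sL_{-,0}. \label{graph2}
\end{align}
Suppose that $M_{11}x=0$, and split $(x,0)$. Then $x_1=0$ by \eqref{x1}. By \eqref{pieces} and \eqref{graph1} we have $y_1\in\sL_-\cap\sL_{+,0}=\{0\}$, and so $y_2=-y_1=0$. Now \eqref{graph2} gives $x=x_2\in\sL_+\cap\sL_{-,0}=\{0\}$.

Next suppose that $M_{22}y=0$, and split $(0,y)$. Comparing \eqref{split} with \eqref{M22} we get $y_2=M_{22}y=0$. In the same way as before, \eqref{graph2} gives $x_2=0$, so $x_1=0$, and \eqref{graph1} gives $y=y_1=0$.

\smallskip
\noindent\textsc{Step 1.3.} We prove uniqueness. Split $(g,I_q)$. By \eqref{incl1} and \eqref{incl2} we have $u=\al^*g+\ga^*\in\sW_{-,0}$ and $v=\be^*g+\de^*\in\sW_-$, so $x_1=0$. By \eqref{x1} this means $M_{11}g=-\be$. Since $M_{11}$ is one-to-one, $g$ is the only solution.

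\medskip
\noindent\textsc{Part 2.} Assume (D1) and (D2). By Lemma \ref{lem:fred} the operators $M_{11}$ and $M_{22}$ are invertible, and
\[
g:=-M_{11}^{-1}\be\in\sW_+^{p\times q},\qquad h:=-M_{22}^{-1}\ga\in\sW_-^{q\times p}.
\]
It remains to show that $h=g^*$ and that $g$ is a solution.

\smallskip
\noindent\textsc{Step 2.1.} Split $(g,I_q)$. By Lemma \ref{lem:split} we have $x_1=M_{11}g+\be=0$ and $y_1\in\sL_-$. Since $Q^*R=I$,
\begin{equation}\label{key}
\col{P_+u}{P_{+,0}v}=Q^*\col{0}{y_1}=\col{\ga^*y_1}{\de^*y_1}.
\end{equation}
Hence $P_{-,0}(\ga^*y_1)=0$ and $P_-(\de^*y_1)=0$. So both terms of $M_{22}y_1$ in \eqref{M22} vanish, and (D2) gives $y_1=0$. By \eqref{key} the Wiener class functions $u$ and $v$ then lie in $\sW_{-,0}$ and $\sW_-$, respectively. Applying $R$ to the first equation in \eqref{split} we find $I_q=\de d_0^{-1}v-\ga a_0^{-1}u$, which shows that the constant coefficient of $v$ is $I_q$. Thus
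\begin{equation}\label{half1}
u=\al^*g+\ga^*\in\sW_{-,0},\qquad v=\be^*g+\de^*\in I_q+\sW_{-,0}.
\end{equation}

\smallskip
\noindent\textsc{Step 2.2.} The substitution \eqref{sym} preserves (D1) and (D2), and it replaces $g$ by $\tilde h$. Writing \eqref{half1} for the new data and reflecting back, we obtain
\begin{equation}\label{half2}
t:=\de^*h+\be^*\in\sW_{+,0},\qquad s:=\ga^*h+\al^*\in I_p+\sW_{+,0}.
\end{equation}
Since $J=Q\Lambda^{-1}Q^*$, it follows that
\[
g-h^*=\row{I_p}{h^*}Q\Lambda^{-1}Q^*\col{g}{I_q}=s^*a_0^{-1}u-t^*d_0^{-1}v\in\sW_{-,0}.
\]
But $g-h^*\in\sW_+$, so $h=g^*$. The adjoints of the four inclusions in \eqref{half1} and \eqref{half2} are now exactly \eqref{incl1} and \eqref{incl2}. Hence $g$ is a solution, and \eqref{formulas} holds. \qed

\section{Two complements}\label{sec:compl}

The inversion formula of \cite[Theorem 3.1]{HKS1}, which originates in \cite{EGL95}, was not used above. It can, however, be read off from Step 1.2.

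\begin{prop}\label{prop:inv}
Let $a_0$ and $d_0$ be invertible, and let $g$ be a solution. Then the operator
\[
\Omega\col xy=\col{x+P_+(gy)}{P_-(g^*x)+y}\quad\mbox{on }\sL_+^p\oplus\sL_-^q
\]
is invertible, and in the notation of \eqref{split} its inverse maps $(x,y)$ to $(x_1,y_2)$.
\end{prop}

\begin{proof}
By \eqref{pieces}, \eqref{graph1} and \eqref{graph2} we have $y_1=P_-(g^*x_1)$ and $x_2=P_+(gy_2)$. So $\Omega$ maps $(x_1,y_2)$ to $(x,y)$. In particular $\Omega$ is onto. Being selfadjoint, it is also one-to-one.
\end{proof}

The diagonal entries of this inverse are $M_{11}$ and $M_{22}$. Since $x_1=-P_+x_2$ when $x=0$, and $y_2=-P_-y_1$ when $y=0$, the other two entries are
\begin{align*}
M_{12}y&=P_+\bigl(\be d_0^{-1}P_-(\de^*y)-\al a_0^{-1}P_{-,0}(\ga^*y)\bigr),\\
M_{21}x&=P_-\bigl(\ga a_0^{-1}P_+(\al^*x)-\de d_0^{-1}P_{+,0}(\be^*x)\bigr).
\end{align*}
These are formulas (3.3) and (3.2) of \cite{HKS1}, written for functions.

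The splitting also turns (D2) into a pointwise condition. This form of (D2) does not appear in \cite{HKS1}, but conditions on the zeros of the data are well known in related inverse problems; see, for example, \cite{EG03,GKL07}.

\begin{prop}\label{prop:rank}
Let $a_0$ and $d_0$ be invertible, and assume \textup{(D1)}. Then
\begin{itemize}
\item[\textup{(i)}] $M_{11}$ is one-to-one if and only if $\row{\al(\la)}{\be(\la)}$ has rank $p$ for all $|\la|<1$;
\item[\textup{(ii)}] $M_{22}$ is one-to-one if and only if $\row{\ga(\la)}{\de(\la)}$ has rank $q$ for all $|\la|>1$.
\end{itemize}
\end{prop}

\begin{proof}
By the symmetry \eqref{sym} it suffices to prove (i). Let $N$ be the orthogonal complement of $\al\sL_+^p+\ze\be\sL_+^q$ in $\sL_+^p$. It consists of the $x$ with $P_+(\al^*x)=0$ and $P_{+,0}(\be^*x)=0$, so $N\subset\ker M_{11}$. Conversely, let $M_{11}x=0$ and split $(x,0)$. Then $x_1=0$ and $y_2=-y_1$. As $R^*JR=\Lambda^{-1}$, in the inner product of $L^2$ we get
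\[
\|y_1\|^2=\langle x_1,x_2\rangle-\langle y_1,y_2\rangle
=\langle a_0^{-1}P_+u,P_{-,0}u\rangle-\langle d_0^{-1}P_{+,0}v,P_-v\rangle=0 .
\]
Thus $(x_1,y_1)=0$, whence $P_+u=0$ and $P_{+,0}v=0$, that is, $x\in N$.

So $\ker M_{11}=N$. This space is invariant under $S_+^*$. It is finite dimensional, because the proof of Lemma \ref{lem:fred} shows, using only (D1), that $I-M_{11}$ is compact. Hence $N\neq\{0\}$ if and only if $N$ contains an eigenvector of $S_+^*$. These eigenvectors are the functions $(1-\bar\la\ze)^{-1}\xi$ with $|\la|<1$ and $0\neq\xi\in\BC^p$. The inner product of $f\in\sL_+^p$ with such a function is $\xi^*f(\la)$. So the function lies in $N$ exactly when $\xi^*\al(\la)=0$ and $\la\xi^*\be(\la)=0$. The first equation forces $\la\neq0$, since $\al(0)=a_0$ is invertible. The two equations therefore amount to $\xi^*\row{\al(\la)}{\be(\la)}=0$, and (i) follows.
\end{proof}

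\end{document}
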